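# A short proof of the characterization of minimal sequences of self-similar interval exchange maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cobo, Gutiérrez-Romo and Maass showed that the minimal sequences attached to a non-real expanding eigenvalue of a self-similar interval exchange map are given by the backward orbits of a skew product $H$ over a rotation. We give a short, self-contained proof. A telescoping identity writes Birkhoff sums, up to a bounded error, as differences of sums of nonnegative costs. Following $H$ costs nothing, while the cost of leaving it at level $m$ tends to infinity with $m$. Both directions of the characterization follow. The structure of $H$ comes from counting points in fibres.

## 1. Previous work and what is new

Camelier and Gutiérrez [CG] built affine interval exchange maps with wandering intervals by blowing up an orbit whose Birkhoff sums grow in both time directions. Bressaud, Hubert and Maass [BHM] found such orbits among the *minimal sequences* of a substitution, for real expanding eigenvalues that are Galois conjugate to the Perron eigenvalue. Marmi, Moussa and Yoccoz [MMY] treated almost every interval exchange map.

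Cobo, Gutiérrez-Romo and Maass treated non-real eigenvalues in [CGM1]. In [CGM2] they introduced the map $H$ and characterized the minimal sequences. Theirs is the only proof of the characterization that I know. It has three parts.

- The structure of $H$ is obtained from a compactification and a theorem of Schmeling and Troubetzkoy [ST].
- The characterization is obtained by comparing certain fractals with their finite approximations along subsequences [CGM2, Lemmas 6.2–6.9], using several lemmas of [CGM1].
- Finiteness of the set of minimal sequences, and the application to wandering intervals, need a separate long estimate [CGM2, Lemma 6.11].

Here the first part is replaced by a counting argument, and the other two by the exact identity (2) below. No finite approximations are used, and no result of [CGM1], [CGM2] or [ST] is assumed. Beyond elementary facts, the proof of the theorem uses only the existence and uniqueness of the prefix-suffix decomposition, which is needed to state it.

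The proof also gives slightly more. It applies to any primitive aperiodic substitution, needs a weaker Diophantine condition, and gives the exact number of orbits of minimal sequences.

Some ingredients are borrowed. Identity (2) applies the reweighting of edges by a potential, familiar from shortest-path algorithms [J], to the Dumont–Thomas expansion [DT]. Lemma 1 is a global form of the transversality in [CGM2, Lemma 4.1], and Lemma 2 plays the role of [CGM1, Lemma 5.8]. Both are proved here. Volk [V] also uses a minimal rotation factor to show that a piecewise translation stabilizes.

## 2. The statement

Let $\sigma$ be a primitive aperiodic substitution on a finite alphabet $\mathcal A$, with two-sided subshift $(\Omega,S)$. The substitution of a self-similar interval exchange map is an example. Extend vectors in $\mathbb C^{\mathcal A}$ additively to words. Fix $\Gamma\ne0$ with
$$\Gamma(\sigma(a))=\beta\,\Gamma(a)\qquad(a\in\mathcal A),$$
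where $|\beta|>1$ and $\theta=\beta/|\beta|$ is not a root of unity.

Let $\gamma=z\Gamma$ with $z\neq0$, and put $\tau=z/|z|$. For $\omega\in\Omega$, define $\gamma_j(\omega)$, $j\in\mathbb Z$, by $\gamma_0(\omega)=0$ and $\gamma_{j+1}(\omega)-\gamma_j(\omega)=\gamma(\omega_j)$. The sequence $\omega$ is **minimal** if $\operatorname{Re}\gamma_j(\omega)\ge0$ for all $j$. Thus $S^k\omega$ is minimal exactly when $j\mapsto\operatorname{Re}\gamma_j(\omega)$ attains its minimum at $k$.

**Paths.** Let $E_a$ be the set of *labels* $(p,c,s)$ with $\sigma(a)=pcs$ and $c$ a letter. Put $E=\bigcup_aE_a$. A *path of length $n$ below $a$* is a sequence
$$e_m=(p_m,c_m,s_m)\in E_{c_{m+1}}\quad(0\le m<n),\qquad c_n=a .$$
These paths correspond bijectively to the positions in $\sigma^n(a)$: a path *marks* the letter $c_0$ that follows its *prefix*
$$P=\sigma^{n-1}(p_{n-1})\cdots\sigma(p_1)\,p_0 .$$

Every $\omega\in\Omega$ has a unique *prefix-suffix decomposition* [M, CS]. This is an infinite path $(e_m)_{m\ge0}$ such that each $\sigma^n(c_n)$ occurs in $\omega$ with its marked letter at coordinate $0$. Let $W_n\subset\mathbb Z$ be the interval occupied by this occurrence, so that $\{0\}=W_0\subset W_1\subset\cdots$.

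**Fractals.** Let $F_a$ be the set of sums $\sum_{k\ge1}\beta^{-k}\Gamma(p'_k)$, where $(p'_k,c'_k,s'_k)\in E_{c'_{k-1}}$ and $c'_0=a$. For $e\in E_a$, let $F_e$ be the set of those sums whose first label is $e$. These sets are compact, and
$$F_a=\bigcup_{e\in E_a}F_e,\qquad F_{(p,c,s)}=\beta^{-1}\bigl(\Gamma(p)+F_c\bigr).\tag{1}$$
For $\zeta\in\mathbb C$ and $e\in E_a$, put
$$v_a(\zeta)=\min_{u\in F_a}\operatorname{Re}(\zeta u),\qquad v_e(\zeta)=\min_{u\in F_e}\operatorname{Re}(\zeta u),\qquad d_e=v_e-v_a\ge0 .$$
These functions are continuous and positively homogeneous.

A point $u\in F_a$ is *extreme* if $\operatorname{Re}(\xi u)=v_a(\xi)$ for some $\xi\in\mathbb S^1$. As in [CGM2], we assume throughout the **unique representation property**: each extreme point of each $F_a$ comes from only one sequence of labels.

**The map $H$.** A label $e$ is *optimal* at $\xi\in\mathbb S^1$ if $d_e(\xi)=0$. Let $\Psi$ be the set of $\xi$ at which some $E_a$ contains two optimal labels. Lemma 1 shows that $\Psi$ is finite. Off $\Psi$, the optimal label $o_a(\xi)\in E_a$ is unique and locally constant. Extend $o_a$ to $\Psi$ by right-continuity; it remains optimal. On $X=\mathbb S^1\times E$ define
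$$H\bigl(\xi,(p,c,s)\bigr)=\bigl(\theta^{-1}\xi,\ o_c(\xi)\bigr).$$

An *arc* of $X$ is a set $[\xi,\xi')\times\{e\}$, and a set is *elementary* if it is a finite union of arcs. A *minimal component* is a nonempty elementary set $Y$ with $H(Y)=Y$ in which every forward orbit is dense. This agrees with the definition in [CGM2]; see the remark in §4.

**Good vectors.** In [CGM2], $\gamma$ is called *good* if $A^n\operatorname{dist}(\theta^n\tau,\Psi)\to\infty$ for some $1<A<|\beta|$. We need only the weaker condition
$$|\beta|^n\operatorname{dist}(\theta^n\tau,\Psi)\to\infty .\tag{$*$}$$
We use Euclidean distance, with the convention $\operatorname{dist}(\xi,\varnothing)=1$.

> **Theorem.**
>
> **(A)** The sets $H^n(X)$ are eventually equal to an elementary set $\Lambda$, which has the same number $r\le|\mathcal A|$ of points above every $\xi\in\mathbb S^1$. The map $H$ is bijective on $\Lambda$, and $\Lambda$ is the disjoint union of the minimal components. There are at most $r$ of these, and $H$ is an interval exchange map on each.
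>
> Now assume $(*)$, and let $H^{-1}$ denote the inverse on $\Lambda$.
>
> **(B)** If $(e_m)$ is the prefix-suffix decomposition of a minimal sequence, then there is an $n$ such that $(\theta^n\tau,e_n)\in\Lambda$ and $(\theta^m\tau,e_m)=H^{n-m}(\theta^n\tau,e_n)$ for all $m\ge n$.
>
> **(C)** If $x=(\tau,e_0)\in\Lambda$ and $H^{-m}x=(\theta^m\tau,e_m)$, then $(e_m)$ is the prefix-suffix decomposition of a shift of a minimal sequence.
>
> **(D)** The set of minimal sequences is finite and meets exactly $r$ shift orbits.

Parts (A), (B), (C) and (D) contain, respectively, Theorems 3.1, 3.3, 3.4 and Corollary 3.5 of [CGM2].

## 3. Costs

**Lemma 1.** *The set $\Psi$ is finite, and there is $\kappa>0$ such that*
$$d_e(\xi)+d_{e'}(\xi)\ge\kappa\operatorname{dist}(\xi,\Psi)$$
*for all $a\in\mathcal A$, all distinct $e,e'\in E_a$ and all $\xi\in\mathbb S^1$.*

*Proof.* The set $\Psi$ is the union of the zero sets of the finitely many continuous functions $G=d_e+d_{e'}$ on $\mathbb S^1$. It suffices to show that $\liminf_{\eta\to\xi}G(\eta)/|\eta-\xi|>0$ at each zero $\xi$ of $G$. Then the zeros are isolated, hence finite in number. Moreover, the inequality holds with some $\kappa$ near each point of the circle, hence everywhere by compactness.

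Suppose instead that $\xi_k\to\xi$ and $G(\xi_k)/|\xi_k-\xi|\to0$. Let $u_k$ and $u_k'$ minimize $\operatorname{Re}(\xi_k\,\cdot)$ on $F_e$ and $F_{e'}$ respectively. Pass to a subsequence along which
$$u_k\to u,\qquad u'_k\to u',\qquad \frac{\xi_k-\xi}{|\xi_k-\xi|}\to t\in\{i\xi,-i\xi\}.$$
By continuity, $\operatorname{Re}(\xi u)=\operatorname{Re}(\xi u')=v_a(\xi)$. Since $u'\in F_a$ and $\operatorname{Re}(\xi u_k)\ge v_a(\xi)$,
$$d_e(\xi_k)\ \ge\ \operatorname{Re}\bigl(\xi_k(u_k-u')\bigr)\ \ge\ \operatorname{Re}\bigl((\xi_k-\xi)(u_k-u')\bigr).$$
Dividing by $|\xi_k-\xi|$ and passing to the limit gives $\operatorname{Re}(t(u-u'))\le0$. Exchanging $e$ and $e'$ gives equality. So both the real and imaginary parts of $\xi(u-u')$ vanish. Thus $u=u'$ is an extreme point in $F_e\cap F_{e'}$, contrary to unique representation. ∎

By (1), a label $e=(p,c,s)\in E_a$ satisfies $v_e(\beta\zeta)=\operatorname{Re}(\zeta\Gamma(p))+v_c(\zeta)$. Equivalently,
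$$\operatorname{Re}(\zeta\Gamma(p))=d_e(\beta\zeta)+v_a(\beta\zeta)-v_c(\zeta).$$
Apply this to the $m$-th label of a path, with $\beta^m\zeta$ in place of $\zeta$, and sum over $m$. Since $\Gamma(P)=\sum_m\beta^m\Gamma(p_m)$, the sum telescopes to
$$\boxed{\ \operatorname{Re}(\zeta\Gamma(P))=\sum_{m<n}d_{e_m}(\beta^{m+1}\zeta)+v_{c_n}(\beta^n\zeta)-v_{c_0}(\zeta).\ }\tag{2}$$

Call $d_e(\beta^{m+1}z)\ge0$ the **cost** of the label $e$ at level $m$. The cost of a path is the sum of the costs of its labels. Take two paths of the same length below the same letter, with prefixes $P,P'$ and costs $D,D'$. When we subtract their identities (2) at $\zeta=z$, the large term $v_{c_n}(\beta^nz)$ cancels, leaving
$$\bigl|\operatorname{Re}\gamma(P')-\operatorname{Re}\gamma(P)-(D'-D)\bigr|\le C,\qquad C=\max_{b,c\in\mathcal A}|v_b(z)-v_c(z)|.\tag{3}$$
If the two paths mark the coordinates $0$ and $j\in W_n$ of $\omega$, then $\gamma(P')-\gamma(P)=\gamma_j(\omega)$.

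Call $e\in E_a$ **greedy** at level $m$ if $e=o_a(\theta^{m+1}\tau)$. A greedy label costs $0$. By Lemma 1, every other label costs at least
$$g_m=\kappa\,|z|\,|\beta|^{m+1}\operatorname{dist}(\theta^{m+1}\tau,\Psi),$$
and $(*)$ says that $g_m\to\infty$.

A path is greedy if each $e_m$ is greedy at level $m$. Below each letter there is exactly one greedy path of each length, found by choosing its labels from the top down. For an infinite path, put $x_m=(\theta^m\tau,e_m)$. By the definition of $H$,
$$e_m\text{ is greedy at level }m\iff Hx_{m+1}=x_m.\tag{4}$$

**Lemma 2.** *For any $z\ne0$, an infinite greedy path is not eventually periodic. Consequently it has infinitely many nonempty $p_m$ and infinitely many nonempty $s_m$.*

*Proof.* Suppose $e_{m+q}=e_m$ for all $m\ge n$. Let $a=c_n$, and let $P$ be the prefix of $(e_n,\dots,e_{n+q-1})$, viewed as a path below $a$. For $\zeta=\beta^{n+kq}z$ with $k\geq0$, all the terms $d_e$ in (2) vanish, so
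$$v_a(\beta^q\zeta)-v_a(\zeta)=\operatorname{Re}(\zeta\Gamma(P)).$$
The directions of these $\zeta$ are dense, so the equation holds for all $\zeta\in\mathbb C$. Add the equations for $\zeta$ and $-\zeta$. The width $w(\zeta)=-v_a(\zeta)-v_a(-\zeta)$ of $F_a$ then satisfies $w(\zeta)=w(\beta^{-kq}\zeta)\to0$. Hence $F_a$ is a single point.

But $F_a$ contains $\beta^{-l}\Gamma(P')$ for every proper prefix $P'$ of $\sigma^l(a)$: continue the path of $P'$ downwards by labels with empty $p$. So $\Gamma$ vanishes on every letter that occurs in a non-final position of some $\sigma^l(a)$. By primitivity $\Gamma=0$, a contradiction.

If $p_m$ is empty for all large $m$, or $s_m$ is, then $e_m=\phi(e_{m+1})$ for all large $m$, for a fixed map $\phi:E\to E$. These $e_m$ lie in the finite set $\bigcap_k\phi^k(E)$, which $\phi$ permutes. The path would then be eventually periodic. ∎

## 4. Proof of the theorem

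### Part (A)

We use the following observation twice.

**Counting principle.** *Let $\nu_n:\mathbb S^1\to\mathbb Z$ be uniformly bounded right-continuous functions with $\nu_{n+1}(\xi)\le\min\{\nu_n(\xi),\nu_n(\theta\xi)\}$. Then all $\nu_n$ with $n$ large equal one and the same constant.*

Indeed, the least value taken by any of these functions is taken by some $\nu_k$ on an arc $J$. Then $\nu_{k+l}$ takes that value on $J\cup\theta^{-1}J\cup\dots\cup\theta^{-l}J$, which is the whole circle for large $l$.

Elementary sets form a Boolean algebra, and $H$ maps elementary sets to elementary sets. The number of points of an elementary set above $\xi$ is right-continuous in $\xi$.

First let $\nu_n(\xi)$ count the points of $H^n(X)$ above $\xi$. The principle applies, because $H^{n+1}(X)$ is both a subset and the image of $H^n(X)$. So these sets stabilize at a set $\Lambda=H^N(X)$ whose fibres all have the same size $r$. We have $r\le|\mathcal A|$, since $H(\xi,(p,c,s))$ depends only on $\xi$ and $c$. As $H$ maps each fibre of $\Lambda$ onto the next, it is bijective on $\Lambda$. It is therefore an interval exchange map on each elementary set $U=H(U)$.

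Such invariant elementary sets lie in $\Lambda$ and form a Boolean algebra. Each nonempty one projects onto the circle, because its projection contains an arc and is invariant under rotation by $\theta$. So this algebra splits $\Lambda$ into at most $r$ atoms.

Let $J$ be an arc in an atom $Y$, and put $U_n=J\cup HJ\cup\dots\cup H^nJ$. Since $U_{n+1}\supset U_n\cup HU_n$ and $H$ is injective on $\Lambda$, the principle applies to minus the fibre size of $U_n$. For large $n$, the set $U_n=U_{n+1}$ therefore has constant fibre size and contains $HU_n$. By injectivity it equals $HU_n$, so $U_n=Y$. Applying $H^{-n}$ shows that every point of $Y$ enters $J$ within $n$ steps.

So the atoms are minimal components. Conversely, a minimal component is a union of atoms, and density of its orbits forces it to be a single atom. ∎

### Part (B)

Let $\omega$ be minimal, and let $D_n$ be the cost of $(e_0,\dots,e_{n-1})$. The greedy path of length $n$ below $c_n$ costs $0$ and marks some $j\in W_n$. By (3),
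$$0\le\operatorname{Re}\gamma_j(\omega)\le C-D_n .$$
This holds for all $n$, so every $e_m$ costs at most $C$. Since $g_m\to\infty$, there is an $n$ such that $e_m$ is greedy for all $m\ge n$. By (4), $Hx_{m+1}=x_m$ for these $m$. In particular $x_m\in\bigcap_kH^k(X)=\Lambda$ and $x_m=H^{n-m}x_n$. ∎

### Part (C)

By (4), $(e_m)$ is an infinite greedy path. By Lemma 2 its intervals $W_n$ exhaust $\mathbb Z$. So the nested words $\sigma^n(c_n)$ define a sequence $\omega^x\in\Omega$ with this decomposition.

Let $j\in W_{m+1}\setminus W_m$. The path of length $m+1$ below $c_{m+1}$ that marks $j$ has a top label different from $e_m$, so it costs at least $g_m$. The path that marks $0$ costs nothing. By (3),
$$\operatorname{Re}\gamma_j(\omega^x)\ge g_m-C .$$
Thus $\operatorname{Re}\gamma_j(\omega^x)\to+\infty$ as $|j|\to\infty$, and the minimum is attained on a nonempty finite set of integers $j$. These are exactly the $j$ for which $S^j\omega^x$ is minimal. ∎

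### Part (D)

By (B), the decomposition of a minimal sequence $\omega$ agrees from some level $n$ on with that of $\omega^x$, where $x=H^nx_n$. The two sequences are then unions of the same nested words $\sigma^m(c_m)$, $m\ge n$, so they differ by a shift. There are $r$ points $x\in\Lambda$ above $\tau$. By the proof of (C), the orbit of each $\omega^x$ contains a finite, nonzero number of minimal sequences.

These $r$ orbits are distinct. Suppose $\omega^y=S^j\omega^x$, and choose $n$ with $j\in W_n$. Replacing the first $n$ labels of $\omega^x$ by the path that marks $j$ gives the decomposition of $\omega^y$. Hence $H^{-n}x=H^{-n}y$, and $x=y$. ∎

This completes the proof of the theorem.

**Remark on terminology.** In [CGM2], the points on the orbits of the discontinuities are doubled, so that $H$ extends continuously to a compact space. Minimal components are defined there as the traces on $X$ of the minimal sets of this extension.

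These are our atoms. The closures of the atoms cover the $N$-th image of the extension, and each closure is minimal because entrance times to arcs are bounded. Taking the closure of an atom adds no point of $X$, because its right endpoints are doubled. To see this, pull an endpoint back within the atom. This gives further endpoints until a discontinuity is met. One must be met, since there are finitely many endpoints and $\theta$ is not a root of unity.

## 5. Applications to affine extensions

This section is not needed for the theorem. It shows that (3) also gives the applications in [CGM2].

Let $T$ exchange intervals $(I_a)$ of $[0,1)$ and be self-similar on $[0,\alpha)$, with substitution $\sigma$. As in [CGM2, §2], $T$ is minimal and its itineraries lie in $\Omega$. By the definition of $\sigma$, for each $n$ the intervals
$$T^j(\alpha^nI_a),\qquad a\in\mathcal A,\quad 0\le j<|\sigma^n(a)|,$$
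partition $[0,1)$, and $T^j(\alpha^nI_a)\subset I_b$ where $b$ is the letter in position $j$ of $\sigma^n(a)$.

An *affine extension with slope vector* $\exp(-\operatorname{Re}\gamma)$ is a bijection $f$ of $[0,1)$ such that $hf=Th$ for a continuous nondecreasing surjection $h$ of $[0,1)$, and $f$ is affine with slope $\exp(-\operatorname{Re}\gamma(a))$ on each $h^{-1}(I_a)$.

**Corollary** ([CGM2, Theorem 3.6]). *If $\gamma$ is good, every such $f$ has a wandering interval, and so is not conjugate to $T$.*

*Proof.* Goodness gives $g_m\ge(|\beta|/A)^m$ for large $m$. Summing level by level over the paths of length $n$ below $a$, we get
$$\sum_{\text{paths}}\exp(-\text{cost})\le K:=\prod_{m\ge0}\bigl(1+|E|\exp(-g_m)\bigr)<\infty .$$
Put $B_{a,j}=h^{-1}(T^j(\alpha^nI_a))$. This interval has length $|B_{a,0}|\exp(-\operatorname{Re}\gamma(P))$, where $P$ is the prefix of length $j$ of $\sigma^n(a)$. Let $B_a^*$ be the interval whose position is marked by the greedy path. By (3),
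$$1=\sum_{a,j}|B_{a,j}|\le K\exp(C)\sum_a|B_a^*| .$$
So for every $n$ there is an interval, of length bounded below independently of $n$, whose image under $h$ has length at most $\alpha^n$. Infinitely many of these intervals contain a common nondegenerate interval, on which $h$ must be constant. Its iterates are disjoint because $T$ has no periodic points. ∎

Theorem 3.7 of [CGM2] asserts conjugacy for *very bad* directions, defined by $\limsup_n|\beta|^n|\xi-\theta^n\tau|=0$ for all $\xi\in\Psi$. As printed, it holds vacuously: $\theta^n\tau$ does not converge, and the next proof shows that $\Psi\ne\varnothing$. I make no claim about the variant with $\liminf$. The following shows that directions forcing conjugacy do exist.

**Proposition.** *For a residual set of directions $\tau$, every affine extension with slope vector $\exp(-\operatorname{Re}(z\Gamma))$, where $z/|z|=\tau$, is conjugate to $T$.*

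*Proof.* Each minimal component $Y$ contains a point $y=(\xi,(p,a,s))$ such that $E_a$ has two optimal labels at $\xi$. Otherwise $H$ would be continuous on $Y$, and so would permute the longest connected components of $Y$. A backward orbit in these components would give a periodic greedy path, contrary to Lemma 2.

Let $O_m$ be the set of $(\xi,(p,a,s))\in\Lambda$ such that two labels $e\in E_a$ satisfy $d_e(\xi)<|\beta|^{-m}$. For each $y$ as above, $H^mO_m$ contains an arc starting at $H^my$. By minimality, $\bigcup_{m\ge n}H^mO_m$ has dense interior in $\Lambda$ for every $n$. Meagre subsets of $X$ project to meagre subsets of the circle. So, for a residual set of $\tau$, every $x\in\Lambda$ above $\tau$ satisfies $H^{-m}x\in O_m$ infinitely often.

Fix such a $\tau$, and suppose that $h$ collapses an interval to a point with itinerary $\omega$ and decomposition $(e_m)$. The iterates of that interval are disjoint, with lengths proportional to $\exp(-\operatorname{Re}\gamma_j(\omega))$. Hence $\operatorname{Re}\gamma_j(\omega)\to\infty$ as $|j|\to\infty$.

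Any label $e\in E_{c_{m+1}}\setminus\{e_m\}$, continued greedily downwards, marks some $j\in W_{m+1}\setminus W_m$. By (3), its cost at level $m$ is at least $\operatorname{Re}\gamma_j(\omega)-C$. So the least cost of such an alternative label tends to infinity with $m$. In particular $e_m$ is eventually greedy. By (4), there is $x\in\Lambda$ above $\tau$ with $x_m=H^{-m}x$ for all large $m$.

But then $x_{m+1}\in O_{m+1}$ infinitely often, and each time some alternative label costs less than $|z|$. This contradiction shows that $h$ is injective. ∎
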